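# Hyperbolic indices of general hypersurfaces, via characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Nguyen and Vu proved that the hyperbolic indices of a general hypersurface grow at least linearly with its degree. We give a short proof with explicit constants, which assumes no existence theorem for jet differentials and uses no density currents. The main step is a specialization to characteristic 2, where high 2-power powers of functions are constant along jets. We also prove directly that a positive cohomological index implies hyperbolicity, so the paper contains a complete proof of the Kobayashi conjecture in high degree.

## 1. Introduction

### Definitions

Let $(X,\omega)$ be a compact Kähler manifold. Its Demailly–Semple tower [D97] starts from $(X_0,V_0)=(X,T_X)$. Inductively, $X_j$ is the bundle of lines in $V_{j-1}$, and $V_j\subset T_{X_j}$ is the preimage of $\mathcal O_{X_j}(-1)$ under the differential of $X_j\to X_{j-1}$. Let $\pi:X_k\to X$ be the projection and put $u_j=\mathcal O_{X_j}(1)$. We write line bundles additively and omit pullbacks. The hyperplane bundle of a projective space is denoted by $H$, and $\omega_{\rm FS}$ represents $c_1(H)$.

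For $j\ge2$, the differential gives a map $\mathcal O_{X_j}(-1)\to\mathcal O_{X_{j-1}}(-1)$. Its zero divisor $D_j$ satisfies
$$D_j=u_j-u_{j-1}.\tag{1}$$
Put $X_k^{\rm reg}=X_k\setminus(D_2\cup\dots\cup D_k)$.

A *lifting* is a positive closed current $S$ of bidimension $(1,1)$ on $X_k$ that is directed by $V_k$ and has $\pi_*S\neq0$. Directed means that the density of $S$ with respect to its trace measure lies in $V_k\otimes\overline{V_k}$ almost everywhere. A lifting is *geometric* if it has no mass outside $X_k^{\rm reg}$. It is *cohomological* if $D_j\cdot S\ge0$ for $2\le j\le k$. The hyperbolic indices of [DNV] are
$$\operatorname{hyp}^{(k)}(X,\omega)=\inf_{S\text{ geometric}}\frac{u_k\cdot S}{\omega\cdot S},\qquad
\underline{\operatorname{hyp}}^{(k)}(X,\omega)=\inf_{S\text{ cohomological}}\frac{u_k\cdot S}{\omega\cdot S}.$$
In [DNV] each infimum is taken in two stages, first over the liftings of a given current $T=\pi_*S$ and then over $T$. For $k=\infty$ one takes the supremum over finite $k$.

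### Results

The main theorem is [DNV, Theorem 1.4], here with explicit constants.

**Theorem A.** *Let $n,d\ge1$. Every hypersurface $X\subset\mathbb P^{n+1}$ in a nonempty Zariski open set of smooth hypersurfaces of degree $d$ satisfies*
$$\operatorname{hyp}^{(n)}(X,\omega_{\rm FS})\ \ge\ \underline{\operatorname{hyp}}^{(n)}(X,\omega_{\rm FS})\ \ge\ \frac{d}{3^{n-1}(n+1)^{2n+4}}-20 .$$

Its link with hyperbolicity is [DNV, Theorem 1.1].

**Theorem B.** *If $\underline{\operatorname{hyp}}^{(k)}(X,\omega)>0$ for some $k\le\infty$, then $X$ is Kobayashi hyperbolic. The same holds if $X$ is a projective manifold with $\operatorname{hyp}^{(k)}(X,\omega_{\rm FS})>2(3^{k-1}-1)$ for some finite $k$.*

Theorem A is proved in §§2–4 and Theorem B in §5. An appendix, not used elsewhere, proves the other two theorems in the introduction of [DNV].

### Previous work

The proof of Theorem A in [DNV] uses the jet differentials of Diverio–Merker–Rousseau [DMR], Darondeau's slanted vector fields [Da], the Grassmannian technique of Riedl–Yang [RY], and the density currents of Dinh–Sibony [DS].

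Theorems A and B imply that general hypersurfaces of high degree are hyperbolic, a theorem of Siu [Si] and Brotbek [Br]. Deng [De] made Brotbek's proof effective, and Demailly [D20] shortened it using jets of higher order. Polynomial degree bounds are due to Bérczi–Kirwan [BK]; see also Cadorel [Ca]. A recent preprint of Guo–Hou–Xie [GHX] reaches the sharp degree for almost every hypersurface of large dimension. We do not improve these degree bounds.

The most direct earlier route to the jet differentials of order $n$ needed here is that of Brotbek and Deng. Up to constants, Proposition 2 below is their result.

### What is new

1. **A short construction of the jet differentials.** Brotbek's proof builds a Wronskian ideal sheaf, blows it up, and studies the blow-up in families. It then needs a smooth special hypersurface, modified Wronskians, control of their indeterminacy, and a stratification by coordinate hyperplanes. We replace these steps by the Hilbert scheme of points and the identity $(z-x)^q=z^q-x^q$. To my knowledge this use of Frobenius is new.
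2. **Elementary estimates for currents.** One convexity inequality replaces density currents and support theorems. The comparison of the two indices becomes a single chain of inequalities.
3. **No exceptional sets of radii.** For Theorem B, one explicit cutoff replaces Ahlfors' lemma, the lemma on the logarithmic derivative, and the separate treatment of rational curves.

Several ideas are borrowed. Equations of the form $\sum a_Iz^{rI}$, the finiteness condition and the use of openness of ampleness come from [Br]. The dimension count goes back to Benoist [Ben]. Our resultant is an explicit form of a divisor used by Deng [De]. Hilbert schemes compactify jets in Bérczi's work [Bé], and Kollár [Ko] found positivity on hypersurfaces by specializing to characteristic $p$. The nef bundle in §4 is due to Demailly and Diverio [D97, Di]. Section 5 proves a form of McQuillan's tautological inequality [Mc].

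## 2. Specialization to characteristic two

Let $n\ge2$ and set
$$N=n+1,\qquad e=N^2,\qquad b=e^n+1.$$
Let $q$ be the power of $2$ with $N\le q<2N$. For $d\ge2N^3$, division with remainder gives
$$d=a+er,\qquad q\mid r,\qquad N\le a<N+eq\le 2N^3.$$
In particular $r>0$.

We use three classical facts.

* **Hilbert schemes** [Gr]. The subschemes $\xi\subset\mathbb P^N$ of length $N$ are parametrized by a projective scheme $\mathrm{Hilb}$ over $\mathbb Z$. It carries vector bundles $E_j$ of rank $N$ with fibres $H^0(\xi,\mathcal O(j))$. Since $a\ge N$, the forms of degree $a$ generate $E_a$ and cut out each $\xi$. Hence $\sigma=\det E_a$ is ample. It is generated by the Plücker coordinates $p_I=g_0\wedge\dots\wedge g_n$, where $I=(g_0,\dots,g_n)$ runs over tuples of monomials of degree $a$.
* **Resultants** [Jo]. Let $P_1,\dots,P_N$ be forms of degree $e$ on $\mathbb P^N$, and let $\lambda$ be a linear form. There is an integer polynomial $\operatorname{Res}(P_1,\dots,P_N,\lambda)$ in their coefficients which, over any algebraically closed field, vanishes exactly when they have a common zero. It is homogeneous of degree $e^N$ in $\lambda$. Changing the tuple $(P_i)$ by $g\in GL_N$ multiplies it by $(\det g)^{e^{n}}$.
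* **Openness of ampleness** [EGA, 4.7.1]. For a proper morphism of Noetherian schemes, a line bundle that is ample on one fibre is ample on all fibres over a neighbourhood. No flatness is required.

Consider the variety over $\mathbb Q$ of arcs
$$f=f_0+f_1t+\dots+f_nt^n,\qquad f_i\in\mathbb A^{N+1},\quad f_0\wedge f_1\ne0.$$
Each arc embeds the scheme $\{t^N=0\}$ in $\mathbb P^N$, with image $\xi$ supported at $x=[f_0]$. Let $B\subset\mathbb P^N_{\mathbb Z}\times\mathrm{Hilb}$ be the reduced closure of the set of these pairs $(x,\xi)$.

The scheme $B$ is integral and dominates $\operatorname{Spec}\mathbb Z$, so it is flat and its fibres have the same dimension. Multiplying $f$ by a unit modulo $t^N$ does not change $(x,\xi)$. This dimension is therefore at most $N(N+1)-N=e$.

In homogeneous coordinates $z_0,\dots,z_N$, we have
$$(x_iz_j-x_jz_i)^N\big|_\xi=0\qquad\text{for all }i,j.\tag{2}$$
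Indeed, (2) holds for arcs. It expresses the vanishing of sections of $\mathcal O(N)\boxtimes E_N$, so it holds on all of $B$. In particular $\xi$ determines $x$. Thus $B\to\mathrm{Hilb}$ is finite and $\sigma$ is ample on $B$.

For a form $F$ of degree $d$ over a field $K$, let
$$Z_F=\{(x,\xi)\in B_K:\ F|_\xi=0\}$$
be the zero scheme of the corresponding section of $E_d$. On $Z_F$, the bundle $H$ is pulled back by $(x,\xi)\mapsto x$.

**Proposition 1.** *For a general complex form $F$ of degree $d$, the bundle $b\sigma-rH$ is ample on $Z_F$.*

*Proof.* We first find one such form over $K=\overline{\mathbb F}_2$.

**Step 1: finiteness.** We claim that some form $G(z,y)$ of bidegree $(a,e)$ on $\mathbb P^N_K\times\mathbb P^N_K$ has the following property: for every $(x,\xi)\in B(K)$, the set
$$Y_\xi=\{y\in\mathbb P^N:\ G(\cdot,y)|_\xi=0\}$$
is finite.

Fix $\xi$ and a basis of $H^0(\xi,\mathcal O(a))$. The coordinates of $G(\cdot,y)|_\xi$ are forms $P_1,\dots,P_N$ of degree $e$ in $y$, and they define $Y_\xi$. The linear map $G\mapsto(P_1,\dots,P_N)$ is surjective.

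If $Y_\xi$ is infinite, some $P_j$ vanishes on a component of $\{P_1=\dots=P_{j-1}=0\}$. For fixed $P_1,\dots,P_{j-1}$ there are finitely many components, all of positive dimension. Each contains $e+1$ distinct points, and these impose independent conditions on $P_j$.

So the forms $G$ with $Y_\xi$ infinite have codimension at least $e+1>\dim B_K$. The bad pairs $((x,\xi),G)$ form a closed set, by semicontinuity of fibre dimension. Its dimension is less than that of the space of all $G$, which proves the claim.

**Step 2: Frobenius.** Put
$$F_0(z)=G(z;\,z_0^r,\dots,z_N^r),$$
a form of degree $d$. Let $(x,\xi)\in B(K)$. Choose $i$ with $x_i\ne0$ and work in the chart $x_i=z_i=1$. By (2) and $q\ge N$,
$$z_j^q-x_j^q=(z_j-x_j)^q=0\quad\text{on }\xi.$$
Since $q\mid r$, the function $z_j^r$ equals the constant $x_j^r$ on $\xi$. Writing $x^r=(x_0^r,\dots,x_N^r)$, we get $F_0|_\xi=G(\cdot,x^r)|_\xi$. Therefore
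$$(x,\xi)\in Z_{F_0}\ \Longrightarrow\ x^r\in Y_\xi.\tag{3}$$

**Step 3: the resultant.** Let $Z=(Z_{F_0})_{\rm red}$ and let $w_0,\dots,w_N$ be new variables. The polynomial
$$\Phi(w)=\operatorname{Res}\Big(P_1,\dots,P_N,\sum w_jy_j\Big)$$
has coefficients in $H^0(Z,e^n\sigma)$, by the transformation rule for resultants. It is a nonzero polynomial at every point of $Z$, because some hyperplane misses the finite set $Y_\xi$. By (3), at every point it is divisible by $\sum x_j^rw_j$.

The coefficients $x_j^r$ are sections of $rH$ without common zero. Multiplication by $\sum x_j^rw_j$ thus embeds
$$(e^n\sigma-rH)\otimes K[w]_{e^N-1}\quad\text{in}\quad (e^n\sigma)\otimes K[w]_{e^N}$$
as a subbundle. Since $Z$ is reduced, $\Phi$ is a section of this subbundle. The coefficients of $\Phi/\sum x_j^rw_j$ are then sections of $e^n\sigma-rH$ without common zero. Adding the ample bundle $\sigma$, we find that $b\sigma-rH$ is ample on $Z$, hence on $Z_{F_0}$.

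**Step 4: return to $\mathbb C$.** Let $\mathbb A$ be the affine space over $\mathbb Z$ of forms of degree $d$. Up to field extension, the schemes $Z_F$ are the fibres over $\mathbb A$ of a closed subscheme of $B\times\mathbb A$. By Step 3 and openness, $b\sigma-rH$ is ample on the fibres over a nonempty open subset of $\mathbb A$. This subset contains $\{\Delta\ne0\}$ for some nonzero integer polynomial $\Delta$. Every complex $F$ with $\Delta(F)\neq0$ has the required property. ∎

## 3. Jet differentials

Keep the notation of §2. Let $X=\{F=0\}$ be smooth, with $F$ as in Proposition 1, and put $m=nN/2$.

We use the basic description of the tower in [D97, Theorem 6.8]. First, $X_n^{\rm reg}$ is the quotient of the space of $n$-jets of immersed germs $f:(\mathbb C,0)\to X$ by reparametrization. Second, $\pi_*\mathcal O_{X_n}(m)$ is the sheaf of polynomial differential operators $Q$ of order at most $n$ satisfying $Q(f\circ\phi)=(\phi')^m\,Q(f)\circ\phi$.

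**Proposition 2.** *Some positive multiple of $bm\,u_n-(r-bNa)H$ has no base point in $X_n^{\rm reg}$.*

*Proof.* For $I=(g_0,\dots,g_n)$ as above, form the Wronskian
$$W_I(f)=\det\big((g_i\circ f)^{(j)}(0)\big)_{0\le i,j\le n}$$
in a local trivialization of $aH$. A reparametrization $\phi$ changes this matrix by a triangular matrix with diagonal $1,\phi',\dots,(\phi')^n$. A change of trivialization by a unit $h$ changes it by a triangular matrix with diagonal $h,\dots,h$. So $W_I$ is a section of $M=mu_n+NaH$ on all of $X_n$.

An immersed germ $f$ determines the point $x=f(0)$ and the subscheme $\xi=f(\{t^N=0\})\subset X$. This defines a holomorphic map $\gamma:X_n^{\rm reg}\to Z_F$. In the basis $(t^j/j!)_{0\le j\le n}$ of $\mathcal O_\xi$, the Plücker coordinate $p_I(\xi)$ is exactly $W_I(f)$. Since the $p_I$ generate $\sigma$, we obtain an isomorphism $\gamma^*\sigma\simeq M|_{X_n^{\rm reg}}$ taking $\gamma^*p_I$ to $W_I$.

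Choose $\ell>0$ such that $\ell(b\sigma-rH)$ is globally generated on $Z_F$. Each of its sections $s$ pulls back to a section of $\ell(bM-rH)$ on $X_n^{\rm reg}$. Fix smooth metrics, using the Fubini–Study metric on $H$. Then
$$\frac{|\gamma^*s|^2}{(\sum|W_I|^2)^{\ell b}}=\frac{|s|^2}{(\sum|p_I|^2)^{\ell b}}\circ\gamma .$$
The right side is bounded because $Z_F$ is compact. Hence $\gamma^*s$ is bounded, and it extends to $X_n$ by Riemann's extension theorem. These extensions have no common zero in $X_n^{\rm reg}$. ∎

## 4. Currents, and the proof of Theorem A

In this section currents have bidimension $(1,1)$. For a $dd^c$-closed current $S$ and a line bundle $L$, the number $L\cdot S$ is the pairing of $S$ with the curvature form of any smooth metric on $L$. We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

**Lemma 3.** *Let $S$ be a positive $dd^c$-closed current on a compact complex manifold. Let $s_1,\dots,s_p$ be sections of a line bundle $L$, and let $U$ be the complement of their common zero set. Then $\mathbf 1_US$ is $dd^c$-closed and $L\cdot\mathbf 1_US\ge0$.*

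*Proof.* Choose a metric on $L$ with curvature $\theta$, and put $|s|^2=\sum|s_i|^2$. On $U$ we have $dd^c\log|s|^2\ge-\theta$. The function $t\mapsto\log(\exp t+\varepsilon)$ is convex and increasing, so
$$dd^c\log(|s|^2+\varepsilon)\ \ge\ -\frac{|s|^2}{|s|^2+\varepsilon}\,\theta .$$
By continuity this holds everywhere. Pair with $S$. The left side gives $0$, and letting $\varepsilon\to0$ yields $\langle\mathbf 1_US,\theta\rangle\ge0$.

The metric was arbitrary, so we may replace $\theta$ by $\theta+c\,dd^c\varphi$ for any real $c$ and smooth real $\varphi$. This forces $\langle\mathbf 1_US,dd^c\varphi\rangle=0$. ∎

Applied to the equation of $D_j$, the lemma shows that geometric liftings are cohomological. Thus $\operatorname{hyp}^{(k)}\ge\underline{\operatorname{hyp}}^{(k)}$.

**Lemma 4.** *Let $X$ be a submanifold of a projective space, and put $v_j=u_j+2H$. Let $S$ be a cohomological lifting on $X_k$, and put $R=\mathbf 1_{X_k^{\rm reg}}S$. Then $R$ is $dd^c$-closed, $\pi_*R=\pi_*S$, and*
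$$0\le v_k\cdot R\le 3^{k-1}\,v_k\cdot S .$$

*Proof.* By Lemma 3, $R$ is $dd^c$-closed and $D_j\cdot R\ge0$. On $V_k$, the differential $d\pi$ factors as
$$V_k\to\mathcal O_{X_k}(-1)\to\dots\to\mathcal O_{X_1}(-1)\subset T_X.$$
It therefore vanishes on $V_k$ at every point of every $D_j$. Since $S$ is directed, $\pi_*(S-R)=0$.

Define
$$A_0=2H,\qquad L_j=u_j+A_{j-1},\qquad A_j=A_{j-1}+2L_j.$$
We check by induction that $L_j$, $A_j$ and $V_j^*\otimes A_j$ are nef. Nefness of vector bundles is preserved by pullbacks, quotients, extensions, tensor products and exterior powers [La, §6.2].

To start, $T_X^*\otimes A_0$ is globally generated. Suppose that $E=V_{j-1}^*\otimes A_{j-1}$ and $A_{j-1}$ are nef. On $X_j$, the bundle $L_j$ is a quotient of $E$, so $L_j$ and $A_j$ are nef. The definition of $V_j$ gives an exact sequence
$$0\to L_j^{\otimes3}\to V_j^*\otimes A_j\to T^*_{X_j/X_{j-1}}\otimes A_j\to0.$$
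The Koszul surjection $\bigwedge^2V_{j-1}^*\to T^*_{X_j/X_{j-1}}\otimes\mathcal O_{X_j}(2)$ makes the last term a quotient of $\bigwedge^2E\otimes A_{j-1}$. This completes the induction.

Nef bundles pair nonnegatively with positive $dd^c$-closed currents, being limits of ample classes. Since $v_1=L_1$ is nef, (1) gives
$$0\le v_1\cdot S'\le\dots\le v_k\cdot S'\qquad\text{for }S'=R\text{ and }S'=S.$$
Also $L_k=v_k+2(L_1+\dots+L_{k-1})$. So $L_k$ is a positive combination of $v_1,\dots,v_k$ whose coefficients sum to $3^{k-1}$, and the coefficient of $v_k$ is $1$. As $S-R\ge0$,
$$v_k\cdot R\ \le\ L_k\cdot R\ \le\ L_k\cdot S\ \le\ 3^{k-1}v_k\cdot S.\qquad∎$$

**Proof of Theorem A.** If $n=1$, then $X_1=X$ and $u_1=K_X$, so both indices equal $d-3$. Let $n\ge2$. Lemma 4 gives $\underline{\operatorname{hyp}}^{(n)}\ge-2$, which settles the case $d<2N^3$.

Let $d\ge2N^3$ and take $X$ as in §3. Let $S$ be a cohomological lifting on $X_n$ with $H\cdot S=1$, and put $R=\mathbf 1_{X_n^{\rm reg}}S$. Then $H\cdot R=1$ by Lemma 4. Apply Lemma 3 to $R$ and the sections from Proposition 2. This gives
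$$u_n\cdot R\ \ge\ \frac{r-bNa}{bm}=\frac{d-a}{ebm}-\frac{2a}{n}\ \ge\ \frac{d}{N^{2n+4}}-1-6N^2,$$
where we used $ebm\le N^{2n+4}$, $a<2N^3$ and $N/n\le3/2$. By Lemma 4 and $N^2\le3^n$,
$$u_n\cdot S+2\ \ge\ \frac{u_n\cdot R+2}{3^{n-1}}\ \ge\ \frac{d}{3^{n-1}N^{2n+4}}-18.\qquad∎$$

The proof used only $dd^cS=0$. The same bound therefore holds for the indices of [DNV] defined with $dd^c$-closed liftings.

## 5. Proof of Theorem B

We may assume that $k$ is finite. Suppose that $X$ is not hyperbolic. By Brody's theorem [Bro] there is a nonconstant holomorphic map $f:\mathbb C\to X$. Its canonical lift $g:\mathbb C\to X_k$ is tangent to $V_k$, and $g(t)\in X_k^{\rm reg}$ whenever $f'(t)\ne0$. We construct a cohomological lifting $S$ with $u_k\cdot S\le0$.

Each $u_j$ is relatively ample over $X_{j-1}$. So $X_k$ has a Kähler form $\Omega$ in a class $c_0\omega+\sum c_ju_j$ with all coefficients positive. For $\ell\ge1$ put
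$$\psi(t)=\max\Big(0,\,1-\frac{\log^+|t|}{\ell}\Big),\qquad M_\ell=\int\psi^2g^*\Omega,\qquad\langle S_\ell,\eta\rangle=\frac1{M_\ell}\int\psi^2g^*\eta .$$
Then $M_\ell\ge M_1>0$, and the $S_\ell$ are positive directed currents of mass $1$. Let $S$ be a weak limit along a sequence $\ell\to\infty$. Below, $C$ denotes constants independent of $\ell$.

**Closedness.** We have $\int|\nabla\psi|^2=2\pi/\ell$. For a smooth $1$-form $\beta$, Stokes' theorem and Cauchy–Schwarz give
$$|\langle S_\ell,d\beta\rangle|=\frac1{M_\ell}\Big|\int2\psi\,d\psi\wedge g^*\beta\Big|\le\frac{C}{\sqrt{\ell M_\ell}}\longrightarrow0.$$
So $S$ is closed.

**Intersection numbers.** Let $\mu_0$ be the uniform probability measure on the unit circle. Let $\mu_\ell$ be the probability measure with density $(2\pi\ell|t|^2)^{-1}$ on $\{0<\log|t|<\ell\}$. Differentiating twice in $\log|t|$ gives
$$dd^c\psi^2=(\mu_\ell-\mu_0)/\ell.$$
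Let $L$ be a Hermitian line bundle on $X_k$ with curvature $\theta$, and let $s\not\equiv0$ be a holomorphic section of $g^*L$. Integrating $g^*\theta\ge-dd^c\log|s|^2$ against $\psi^2$ gives
$$\langle S_\ell,\theta\rangle\ \ge\ -\frac1{\ell M_\ell}\Big(\int\log|s|^2\,d\mu_\ell+C\Big).\tag{4}$$

First take for $s$ the pullback of the equation of $D_j$. It is bounded, so (4) yields $D_j\cdot S\ge0$.

Next take $L=\mathcal O_{X_k}(-1)$, and let $s$ be the image of $g'$ under $V_k\to L$. Then $s\not\equiv0$ and $|s|\le C|g'|_\Omega$. We have $-\int\log\psi^2\,d\mu_\ell=2$, and $\mu_\ell$ is at most Lebesgue measure. By concavity of the logarithm,
$$\int\log|s|^2\,d\mu_\ell\ \le\ 2+\log\int\psi^2|s|^2\,d\mu_\ell\ \le\ C+\log M_\ell .$$
Now (4) yields $u_k\cdot S\le0$.

By (1), $u_j\cdot S\le0$ for all $j\le k$. Hence $1=\Omega\cdot S\le c_0\,\omega\cdot S$, so $\pi_*S\ne0$. Thus $S$ is a cohomological lifting and $\underline{\operatorname{hyp}}^{(k)}\le0$. This proves the first assertion.

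For the second, the Skoda–El Mir theorem [Dbk, Ch. III, §2] says that a positive closed current stays closed when its part on an analytic set is removed. So the current $R$ in Lemma 4 is a geometric lifting, and
$$\operatorname{hyp}^{(k)}+2\le3^{k-1}\big(\underline{\operatorname{hyp}}^{(k)}+2\big).$$
If $\operatorname{hyp}^{(k)}>2(3^{k-1}-1)$, it follows that $\underline{\operatorname{hyp}}^{(k)}>0$. ∎

## Appendix. The two remaining statements

Here $X$ is compact Kähler and $\Omega$ is a Kähler form on $X_k$.

**Theorem C** ([DNV, Theorem 1.2], with the hypotheses specified in §7.2 there). *Let $\theta$ be a smooth form representing $u_k$. Let $\varphi$ be quasi-plurisubharmonic on $X_k$ and locally bounded on $X_k^{\rm reg}$. Suppose that $\theta+dd^c\varphi\ge\varepsilon\Omega$ on $V_k$ in the sense of distributions, with $\varepsilon>0$. Then $\operatorname{hyp}^{(k)}(X,\omega)>0$.*

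*Proof.* Let $S$ be a geometric lifting. We use the Bedford–Taylor product $S\wedge dd^c\psi$. It is a positive measure for locally bounded plurisubharmonic $\psi$, and it is continuous under decreasing limits of such functions [Dbk, Ch. III, §3].

In a small chart of $X_k^{\rm reg}$, choose $A$ such that $\psi=\varphi+A|z|^2$ is plurisubharmonic. Put $\Theta=dd^c\psi$ and $\beta=\varepsilon\Omega-\theta+A\,dd^c|z|^2$, so that $\Theta\ge\beta$ on $V_k$. Extend a unit vector $v\in V_{k,x}$ to a holomorphic section $v(y)$ of $V_k$ with $|v(y)-v|\le C|y-x|$. Regard $\Theta$ as a positive Hermitian form with measure coefficients. For $0<\eta<1$, Cauchy–Schwarz gives
$$\Theta(v)\ge(1-\eta)\,\Theta(v(y))-\eta^{-1}\Theta(v(y)-v).$$
The standard mollifications $\psi_t\downarrow\psi$ therefore satisfy
$$(dd^c\psi_t)_x(v)\ge(1-\eta)\beta_x(v)-Ct-C\eta^{-1}\,t^{2-2\dim X_k}\|\Theta\|(B(x,t)).$$
The last term tends monotonically to $0$ as $t\to0$, since $\psi$ has zero Lelong numbers. Wedge with the directed current $S$, let $t\to0$, and then let $\eta\to0$. We obtain $S\wedge(\theta+dd^c\varphi)\ge\varepsilon\,S\wedge\Omega$ on $X_k^{\rm reg}$.

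Now choose $A>0$ with $A\Omega+dd^c\varphi\ge0$ globally. The positive measure $S\wedge(A\Omega+dd^c\max(\varphi,-j))$ has mass $A\,\Omega\cdot S$. On any compact subset of $X_k^{\rm reg}$ it dominates $S\wedge((A+\varepsilon)\Omega-\theta)$ once $j$ is large. Exhausting $X_k^{\rm reg}$ gives $u_k\cdot S\ge\varepsilon\,\Omega\cdot S$. Finally, $\Omega\ge c\,\pi^*\omega$ for some $c>0$. ∎

**Theorem D** ([DNV, Theorem 1.3]). *Let $\Theta$ be a positive closed $(1,1)$-current in the class $c\,u_k-\pi^*\alpha$, with $c>0$. Let $Z$ be the set where its Lelong numbers are positive. Let $T\ne0$ satisfy $\inf u_k\cdot S\le0$, the infimum being over cohomological liftings with $\pi_*S=T$. Suppose that $\alpha$ is Kähler, or that $\alpha$ is big and the class of $T$ is movable. Then one of these liftings has positive mass on $Z$.*

*Proof.* Demailly's regularization theorem [D92, Main Theorem 1.1] gives smooth forms $\theta_i$ in the class of $\Theta$ with $\theta_i\ge-(C\lambda_i+\varepsilon_i)\Omega$. Here $\varepsilon_i\to0$, and the continuous functions $\lambda_i$ decrease pointwise to the Lelong number of $\Theta$.

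If $S$ has no mass on $Z$, dominated convergence gives $c\,u_k\cdot S\ge\alpha\cdot T$. In both cases $\alpha\cdot T>0$; in the second, $\alpha-\varepsilon\omega$ is pseudoeffective for small $\varepsilon>0$ and so pairs nonnegatively with $T$. The inequality therefore cannot hold for all cohomological liftings of $T$. ∎
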